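\documentclass[reqno,centertags,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\bbN}{\mathbb N}\newcommand{\bbR}{\mathbb R}\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbT}{\mathbb T}\newcommand{\bbP}{\mathbb P}\newcommand{\bbE}{\mathbb E}
\newcommand{\calI}{\mathcal I}\newcommand{\calH}{\mathcal H}\newcommand{\calL}{\mathcal L}
\newcommand{\calN}{\mathcal N}\newcommand{\calF}{\mathcal F}\newcommand{\calE}{\mathcal E}
\newcommand{\eps}{\varepsilon}\newcommand{\tht}{\theta}\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\osc}{osc}\DeclareMathOperator{\Rea}{Re}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title[Exact Asymptotics of Front Speed-up]{Exact Asymptotics of Pulsating Front Speed-up\\ by Fast Advection}
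\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the leading-order behavior of the (minimal) pulsating front speed $c_*(A)$ in periodic incompressible flows of large amplitude $A$, for all combustion-type reactions. In any dimension and for any mean-zero flow, $c_*(A)/A$ converges to the spreading speed of a limit problem posed on the first integrals of the flow. In two dimensions, the ratio of $c_*(A)$ to the square root of the effective diffusivity has a positive finite limit whenever the stagnation set of the flow has measure zero. In particular, $c_*(A)/A^{1/4}$ converges for non-degenerate cellular flows, and we identify the limit. The main tool is a spreading estimate that is uniform in the flow.
\end{abstract}

\maketitle

\section{Introduction and Examples}\label{S1}

This paper concerns the speed of flames in strong incompressible flows, as modeled by
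\begin{equation}\label{1.1}
T_t+Au(x)\cdot\nabla T=\Delta T+f(T)
\end{equation}
on $\bbR^d$, $d\ge2$. The unknown $T\in[0,1]$ is a temperature, $u$ is a fixed flow profile, and the amplitude $A$ tends to infinity.

The flow $u\in C^{1,\beta}(\bbT^d)$ is $1$-periodic, divergence-free and mean-zero. No symmetry is required. The reaction $f\in C^{1,\beta}([0,1])$ is of {\it combustion type}: for some $\tht_0\in[0,1)$ it vanishes on $[0,\tht_0]\cup\{1\}$ and is positive on $(\tht_0,1)$, and it is non-increasing near $1$. It is an {\it ignition} reaction if $\tht_0>0$, and a {\it KPP} reaction if $f(s)\le f'(0)s$ for all $s$. We set $f=0$ outside $[0,1]$.

A {\it pulsating front} in the direction of a unit vector $e$ is a solution $U(x\cdot e-ct,x)$ with $U$ periodic in its second argument and $U(-\infty,\cdot)=1$, $U(+\infty,\cdot)=0$ uniformly. If $\tht_0>0$, a front exists for exactly one speed $c_*=c_*(A,e)>0$, and it satisfies $T_t>0$. If $\tht_0=0$, then $c_*$ denotes the minimal front speed \cite{BH,X1}. In both cases, the solution with initial datum $\one_{\{x\cdot e<a\}}$ satisfies, for each $\delta>0$,
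\begin{equation}\label{1.2}
\inf_{x\cdot e\le(c_*-\delta)t}T(t,x)\to1\quad\text{and}\quad\sup_{x\cdot e\ge(c_*+\delta)t}T(t,x)\to0\qquad\text{as }t\to\infty
\end{equation}
\cite{W,X2}. Hence $c_*$ is monotone in $f$. The {\it effective diffusivity} is $D_e(A)\equiv\int_{\bbT^d}|e+\nabla\chi|^2\,dx\ge 1$, where $\chi$ is the periodic mean-zero solution of
\begin{equation}\label{1.3}
-\Delta\chi+Au\cdot(e+\nabla\chi)=0.
\end{equation}

Our results are expressed through the space of {\it first integrals} $\calI\equiv\{w\in H^1(\bbT^d)\,|\,u\cdot\nabla w=0\}$. The limit problems have an unknown $V(t,z,y)$, with $z\in\bbR$ a rescaled coordinate along $e$ and $V(t,z,\cdot)$ a first integral. They are always taken with $V(0,z,y)=\one_{\{z<0\}}$ and solved in the mild sense of Section \ref{S4}. We say that $V$ {\it spreads with speed} $\gamma$ if \eqref{1.2} holds with $V,z,\gamma$ in place of $T,x\cdot e,c_*$ (and with essential extrema).

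\begin{theorem}\label{T.1.1}
For any $d$, $u$, $f$ and $e$ as above, the solution of
\begin{equation}\label{1.4}
\int_{\bbT^d}\big[V_t+(u\cdot e)V_z-f(V)\big]\eta+\nabla_yV\cdot\nabla\eta\,dy=0\qquad\text{for all }\eta\in\calI
\end{equation}
spreads with some speed $\gamma\ge0$, and
\[
\lim_{A\to\infty}\frac{c_*(A,e)}A=\gamma.
\]
We have $\gamma>0$ if and only if
\begin{equation}\label{1.5}
\int_{\bbT^d}(u\cdot e)w\,dx\neq0\qquad\text{for some }w\in\calI.
\end{equation}
\end{theorem}

In two dimensions we also obtain the exact asymptotics when the growth is sublinear. The relevant equation is
\begin{equation}\label{1.6}
u\cdot\nabla\psi=u\cdot e,\qquad\psi\in H^1(\bbT^2).
\end{equation}
For a continuous real $w\in\calI$, viewed as a function on $\bbR^2$, let
\[
w^\sharp\equiv\sup\big\{s\,\big|\,\{w>s\}\text{ has an unbounded connected component}\big\}.
\]
For a cellular flow, this is the value of $w$ on the network of separatrices.

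\begin{theorem}\label{T.1.2}
Let $d=2$ and let $f$ be of combustion type. The limit
\[
\Gamma\equiv\lim_{A\to\infty}\frac{c_*(A,e)}{\sqrt{D_e(A)}}
\]
exists and lies in $(0,\infty)$ in each of the following cases.
\begin{itemize}
\item[(i)] Condition \eqref{1.5} holds.
\item[(ii)] Equation \eqref{1.6} has a solution. Then $c_*(A,e)$ itself has a finite limit.
\item[(iii)] Equation \eqref{1.6} has no solution for any direction. Then $w\mapsto w^\sharp$ extends to a bounded linear functional on $\calI$, the convergence is uniform in $e$, and $\Gamma$ is the spreading speed of the solution of the $e$-independent problem
\begin{equation}\label{1.7}
\int_{\bbT^2}\big[V_t-f(V)\big]\eta+\nabla_yV\cdot\nabla\eta\,dy=\eta^\sharp\,\partial_z^2V^\sharp\qquad\text{for all }\eta\in\calI.
\end{equation}
\end{itemize}
If $\{u=0\}$ has measure zero, then for every $e$ one of {\rm(i)--(iii)} holds.
\end{theorem}

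\noindent{\it Remarks.} 1. The last claim applies to every real-analytic $u\not\equiv0$. For planar flows outside (i)--(iii), Lemma \ref{L.4.2} identifies all limit points of $c_*/\sqrt{D_e}$, but we do not claim that they coincide.
\smallskip

2. Homogenization suggests that $\Gamma$ should be the front speed without flow. This is false in case (iii): for KPP reactions, Corollary \ref{C.4.4} gives a formula for $\Gamma$ and shows that $\Gamma>2\sqrt{f'(0)}$.
\smallskip

3. When $d\ge3$ and \eqref{1.5} fails, we only obtain $c_*=o(A)$. In these dimensions $c_*$ and $\sqrt{D_e}$ are not comparable uniformly in the flow \cite{Z3}.
\smallskip

Call $u=\nabla^\perp H$ a {\it non-degenerate cellular flow} if $H\in C^\infty(\bbT^2)$ has only non-degenerate critical points and all components of $\{H\ne0\}\subseteq\bbR^2$ are bounded. Koralov \cite{Kor} proved that for such flows there is a positive definite matrix $Q$ with $D_e(A)/\sqrt A\to e\cdot Qe$, uniformly in $e$. Theorem \ref{T.1.2} therefore has the following consequence.

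\begin{corollary}\label{C.1.3}
For any non-degenerate cellular flow and any combustion-type reaction,
\[
\lim_{A\to\infty}\frac{c_*(A,e)}{A^{1/4}}=\Gamma\sqrt{e\cdot Qe}
\]
uniformly in $e$, where $\Gamma>0$ is the spreading speed for \eqref{1.7}.
\end{corollary}

\noindent{\it Remark.} By \cite{Ros}, a flame growing from a compact set has the asymptotic shape $\{x\,|\,x\cdot e\le c_*(A,e)\text{ for all }e\}$. After scaling by $A^{-1/4}$, this set thus converges to the ellipse $\{x\cdot Q^{-1}x\le\Gamma^2\}$.
\smallskip

The growth rates $A$ for percolating flows and $A^{1/4}$ for cellular flows were predicted by Audoly, Berestycki and Pomeau \cite{ABP}. Lower bounds for general reactions were proved in \cite{KR}, and the order $A^{1/4}$ for KPP reactions in \cite{NR}. The planar flows with $c_*\to\infty$ were characterized through \eqref{1.6} in \cite{RZ} for KPP reactions, and by Zlato\v s \cite{Z1} for general reactions and symmetric flows. He later proved that $c_*/\sqrt{D_e}$ lies between two positive constants for all planar flows \cite{Z3}. Theorem \ref{T.1.2} replaces these bounds by a limit. To our knowledge, the convergence of $c_*/A^{1/4}$ had not been proved for any cellular flow, although a formal asymptotic formula for KPP reactions appears in \cite{TV}.

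The limit of $c_*/A$ was known in two situations. For KPP reactions, where $c_*$ is given by an eigenvalue formula, it was found for general flows in \cite{Z2}, following \cite{B,BHN2}. For other combustion-type reactions it was found for shear flows by Hamel and Zlato\v s \cite{HZ}, answering a question of Berestycki \cite{B} (see \cite{DZZ} for bistable reactions in shear flows). The proof in \cite{HZ} relies on hypoellipticity of the limit equation and on Lipschitz dependence of the speed on the shear profile. Neither is available for general flows. For non-degenerate cellular flows, the linear part of \eqref{1.7} describes the time-changed Brownian motion found in \cite{HKP}. A related degenerate limit arises for fronts driven by a line of fast diffusion \cite{Die}.

The difficulty is that $c_*$ is defined by a limit $t\to\infty$, which must be exchanged with $A\to\infty$. We do this by showing that, in the natural length unit $\sqrt{D_e}$, the convergence in \eqref{1.2} is uniform in the flow (Theorem \ref{T.3.1}). It is then enough to let $A\to\infty$ on bounded time intervals, and no regularity theory for the limit problems is needed. The uniform estimate uses sub- and supersolutions in the style of Fife and McLeod \cite{FM}. These require a lower bound on the slope of the front, which we create by convolving the front with an exponential kernel.

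We close the introduction with three examples.

\begin{example}{\bf The standard cellular flow.}
Let $H=\sin2\pi x_1\sin2\pi x_2$. By symmetry, $Q$ is a multiple of the identity and $V$ depends on $y$ only through $\xi=|H(y)|$. Let $a(\xi)$ and $p(\xi)$ be the integrals of $|\nabla H|^{-1}$ and $|\nabla H|$ over $\{|H|=\xi\}\subseteq\bbT^2$. Then \eqref{1.7} is the weak form of
\[
a(\xi)\big(V_t-f(V)\big)=\big(p(\xi)V_\xi\big)_\xi\quad\text{for }0<\xi<1,\qquad V_{zz}+32V_\xi=0\quad\text{at }\xi=0.
\]
So the gas burns inside the cells, while heat travels between them only along the separatrices.
\end{example}

\begin{example}{\bf Checkerboard flows and flows with gaps.}
For the checkerboard flows of \cite{RZ,Z1}, equation \eqref{1.6} has no solution when $e=e_1$. The vectors $e$ for which it has one form a subspace invariant under the symmetries of the square, so case (iii) applies. For the flows with gaps from the same papers and $e=e_1$, case (ii) applies and $c_*$ converges.
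\end{example}

\begin{example}{\bf Helical flows.}
Let $u=(-H_{x_2},H_{x_1},H)$ with $H(x_1,x_2)\not\equiv0$ smooth, periodic and mean-zero. This class contains the integrable ABC flows. Taking $w=H$ in \eqref{1.5}, we see that $c_*(A,e_3)/A$ has a positive limit for every combustion-type reaction.
\end{example}

Section \ref{S2} collects estimates for the linear equation. Section \ref{S3} proves the uniform spreading estimate, and Section \ref{S4} passes to the limit and completes the proofs.

\section{Some Preliminaries}\label{S2}

Let $\calL\equiv\Delta-Au\cdot\nabla$ and let $X_t$ solve $dX_t=\sqrt2\,dB_t-Au(X_t)\,dt$. We write $\bbP_y,\bbE_y$ when $X_0=y$, and $\bbP,\bbE$ when $X_0$ is uniformly distributed in the unit cube. Lebesgue measure on $\bbT^d$ is invariant for $X_t$ mod $\bbZ^d$. Nash's argument gives bounds that do not depend on the flow (see \cite[Section 5]{CKRZ}): the density of $X_t$ on $\bbR^d$ is at most $Ct^{-d/2}$, and its density $p_t$ on $\bbT^d$ satisfies
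\begin{equation}\label{2.1}
p_t\le C(1+t^{-d/2})\quad(t>0),\qquad|p_t-1|\le Ce^{-t}\quad(t\ge1).
\end{equation}
We put
\begin{equation}\label{2.2}
\sigma\equiv\sqrt{D_e(A)},\qquad\Psi(x)\equiv\frac{x\cdot e+\chi(x)}\sigma,\qquad b\equiv\nabla\Psi,\qquad Z_t\equiv\Psi(X_t)-\Psi(X_0).
\end{equation}
Then $b$ is periodic, $\|b\|_{L^2(\bbT^d)}=1$, and $\calL\Psi=0$. So $Z_t$ is a martingale with $\langle Z\rangle_t=2\int_0^t|b(X_s)|^2ds$.

We call a family $\calF$ of triples $(A,u,e)$ {\it tame} if
\[
\sup_\calF\frac{\|\chi\|_\infty}\sigma<\infty\qquad\text{and}\qquad\sup_\calF\sup_y\bbE_ye^{\lambda|Z_1|}<\infty\quad\text{for each }\lambda>0.
\]
By the Markov property and Doob's inequality, $|Z_1|$ can then be replaced by $\sup_{s\le t}|Z_s|$ for any fixed $t$. {\it When a tame family is given, all constants may depend on the family and on $f$, but not on the member of the family.}

Let $\mu(\lambda)$ be the principal eigenvalue of $\calL-2\lambda b\cdot\nabla+\lambda^2|b|^2$ on $\bbT^d$, with eigenfunction $\phi_\lambda>0$ normalized by $\max\phi_\lambda=1$. Then $e^{-\lambda\Psi}\phi_\lambda$ is an eigenfunction of $\calL$, so
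\begin{equation}\label{2.3}
\bbE_y\big[e^{-\lambda Z_t}\phi_\lambda(X_t)\big]=e^{\mu(\lambda)t}\phi_\lambda(y).
\end{equation}

\begin{lemma}\label{L.2.1}
Let $\calF$ be tame.
\begin{itemize}
\item[(i)] The function $\mu$ is convex. For each $\Lambda$ there is $C$ such that for $|\lambda|\le\Lambda$ and all $t,y$,
\[
0\le\mu(\lambda)\le C\lambda^2,\qquad\phi_\lambda\ge C^{-1},\qquad C^{-1}e^{\mu(\lambda)t}\le\bbE_ye^{-\lambda Z_t}\le Ce^{\mu(\lambda)t}.
\]
\item[(ii)] There is $\kappa>0$ such that $\bbP(Z_t\ge\kappa\sqrt t)\ge\kappa$ for all $t\in\bbN$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By \eqref{2.3}, $\mu(\lambda)=\lim_{t\to\infty}t^{-1}\ln\bbE_ye^{-\lambda Z_t}$. Thus $\mu$ is convex, and it is non-negative by Jensen's inequality. Take $t=1$ in \eqref{2.3} and let $y$ maximize $\phi_\lambda$. Since $\bbE_yZ_1=0$, we get $e^{\mu(\lambda)}\le1+C\lambda^2$. The Schwarz inequality and \eqref{2.1} also give $1\le C\|\phi_\lambda\|_2$, so $\int\phi_\lambda^{1/2}\ge\int\phi_\lambda^2\ge C^{-1}$. Now fix $t$ with $p_t\ge\frac12$. For every $y$,
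\[
\frac12\int_{\bbT^d}\phi_\lambda^{1/2}\le\bbE_y\phi_\lambda^{1/2}(X_t)\le\big(e^{\mu(\lambda)t}\phi_\lambda(y)\big)^{1/2}\big(\bbE_ye^{\lambda Z_t}\big)^{1/2}.
\]
This bounds $\phi_\lambda$ below, and the last claim follows from \eqref{2.3}.

(ii) We have $\bbE Z_t=0$ and $\bbE Z_t^2=2t$. Burkholder's and Minkowski's inequalities, applied to the increments over unit time intervals, give $\bbE Z_t^4\le Ct^2$. H\"older's inequality then yields $\bbE Z_t^+=\frac12\bbE|Z_t|\ge C^{-1}\sqrt t$, and the Paley--Zygmund inequality gives the claim.
\end{proof}

The next two lemmas supply the tame families that we need.

\begin{lemma}\label{L.2.2}
If $u$ and $e$ satisfy \eqref{1.5}, then $C^{-1}A\le\sigma\le CA$ for $A\ge1$, and $\{(A,u,e)\,|\,A\ge1\}$ is tame.
\end{lemma}

\begin{proof}
Testing \eqref{1.3} with $w\in\calI$ gives
\begin{equation}\label{2.4}
\int_{\bbT^d}\nabla\chi\cdot\nabla w\,dx=-A\int_{\bbT^d}(u\cdot e)w\,dx,
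\end{equation}
so $\sigma\ge C^{-1}A$. Testing with $\chi$ gives $\sigma\le CA$. Since $\chi(y)=-A\int_0^\infty\bbE_y\,u(X_t)\cdot e\,dt$, \eqref{2.1} shows that $\|\chi\|_\infty\le CA$. Hence $|Z_1|\le C(1+|B_1|)$.
\end{proof}

Part (i) below is a form of the logarithmic modulus of continuity for planar equations with divergence-free drift (cf. \cite{RZ,SSSZ}).

\begin{lemma}\label{L.2.3}
Let $d=2$. There is an absolute constant $C$ such that the following hold.
\begin{itemize}
\item[(i)] If $|\calL v|\le1$ on the disc $B_1(x)$ and $\|\nabla v\|_{L^2(B_1(x))}\le1$, then $\osc_{B_r(x)}v\le C|\ln r|^{-1/2}$ for $r\le\frac14$.
\item[(ii)] For $\alpha\ge256$, the periodic solution $G>0$ of $\alpha G-\calL G=|b|^2$ satisfies $\|G\|_\infty\le C/\ln\alpha$.
\end{itemize}
Moreover, the family of all planar triples $(A,u,e)$ is tame.
\end{lemma}

\begin{proof}
(i) Integration in polar coordinates gives
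\begin{equation}\label{2.5}
\int_r^{\sqrt r}\big(\osc_{\partial B_\rho}v\big)^2\,\frac{d\rho}\rho\le2\pi\|\nabla v\|^2_{L^2(B_{\sqrt r})}.
\end{equation}
So $\osc_{\partial B_\rho}v\le C|\ln r|^{-1/2}$ for some $\rho\in(r,\sqrt r)$. The density bound on $\bbR^2$ shows that $X_t$ leaves $B_\rho$ in expected time at most $C\rho^2\le Cr$. Dynkin's formula now gives (i).

(ii) We have $\int G=\alpha^{-1}$ and $\|\nabla G\|_2^2\le\int|b|^2G\le\|G\|_\infty$. Center all discs at a maximum point $x_0$ of $G$ and let $r=\alpha^{-1/2}$. Then
\[
\int_r^{\sqrt r}\min_{\partial B_\rho}G\,\frac{d\rho}\rho\le\frac1{2\pi r^2}\int_{\bbT^2}G\,dx\le1.
\]
Together with \eqref{2.5} for $G$, this gives $\rho\in(r,\sqrt r)$ with
\[
\max_{\partial B_\rho}G\le\frac C{\ln\alpha}+C\Big(\frac{\|G\|_\infty}{\ln\alpha}\Big)^{1/2}.
\]
The function $\tilde G\equiv G+\frac12(\Psi-\Psi(x_0))^2$ satisfies $\calL\tilde G=\alpha G\ge0$. The maximum principle, and (i) applied to $\Psi$, give $\|G\|_\infty\le\max_{\partial B_\rho}G+C/\ln\alpha$. This proves (ii).

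Part (i) for $\Psi$ also shows that $\|\chi\|_\infty\le C\sigma$. By (ii), $\bbE_y\langle Z\rangle_{1/\alpha}\le C/\ln\alpha$ for all $y$. Khasminskii's lemma states that $\sup_y\bbE_y\Lambda\langle Z\rangle_\tau\le\frac12$ implies $\sup_y\bbE_ye^{\Lambda\langle Z\rangle_\tau}\le2$. So by the Markov property, $\bbE_ye^{\Lambda\langle Z\rangle_1}\le C_\Lambda$ for every $\Lambda$. Finally, $\bbE_ye^{\lambda Z_1}\le(\bbE_ye^{2\lambda^2\langle Z\rangle_1})^{1/2}$ for $\lambda\in\bbR$, by the Schwarz inequality and the exponential martingale.
\end{proof}

\section{Proof of Theorems \ref{T.1.1} and \ref{T.1.2}: Part I}\label{S3}

In this section $d$ is arbitrary and $\calF$ is a tame family. We prove the following uniform version of \eqref{1.2}.

\begin{theorem}\label{T.3.1}
There are $c_1,C_1>0$ such that $c_1\le c_*/\sigma\le C_1$ on $\calF$. For each $\delta>0$ there is $C$ such that for all members of $\calF$, all $a\in\bbR$ and all $t\ge0$, the solution of \eqref{1.1} with $T(0,x)=\one_{\{x\cdot e<a\}}$ satisfies
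\begin{align*}
T(t,x)&\ge1-\delta&&\text{if }x\cdot e\le a+(c_*-\delta\sigma)t-C\sigma,\\
T(t,x)&\le\delta&&\text{if }x\cdot e\ge a+(c_*+\delta\sigma)t+C\sigma.
\end{align*}
\end{theorem}

We use $z=\Psi(x)$ as the coordinate along $e$. For functions $W(z,y)$ on $\Omega\equiv\bbR\times\bbT^d$, let
\[
\calN_cW\equiv-cW_z-\calL_yW-2b\cdot\nabla_yW_z-|b|^2W_{zz}.
\]
For any $s\in\bbR$, applying $\partial_t-\calL$ to $W(\Psi(x)-ct+s,x)$ gives $\calN_cW$ at the same argument. The operator $\calN_c$ is degenerate elliptic and commutes with translations in $z$. The functions $\Phi_\lambda\equiv e^{-\lambda z}\phi_\lambda(y)$ satisfy
\begin{equation}\label{3.1}
\calN_c\Phi_\lambda=(c\lambda-\mu(\lambda))\Phi_\lambda.
\end{equation}

Fix a smooth non-decreasing $\zeta$ with $\zeta=0$ on $[0,1]$, $\zeta>0$ on $(1,\infty)$, and $\zeta=1$ on $[2,\infty)$. For small $\tht>0$, consider the ignition reaction $g(s)\equiv\zeta(s/\tht)f(s)$. If $f$ is itself an ignition reaction, then $g=f$ for small $\tht$. Let $K\ge1$ be a Lipschitz constant for $f$ and all these $g$, so that $0\le f-g\le2K\tht$.

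Write the pulsating front for $g$ as $U(\Psi(x)-ct,x)$. Its speed is $c\sigma$, and
\[
\calN_cU=g(U),\qquad U_z<0,\qquad U(-\infty,\cdot)=1,\qquad U(+\infty,\cdot)=0.
\]
By Schauder estimates for the front and its time derivative, $U$ is $C^2$ with bounded derivatives (for each fixed flow). We normalize $\int U(0,y)\,dy=\frac12$. The first lemma bounds the width of $U$. As in \cite{Z1,Z3}, it starts from the identity \eqref{3.4} for the total burning.

\begin{lemma}\label{L.3.2}
There are $c_1,C_1>0$ such that $c_1\le c\le c_*/\sigma\le C_1$ for all small $\tht$. For each $\eps>0$ there are $R$ and $\tht_\eps>0$ such that for $\tht\le\tht_\eps$,
\begin{equation}\label{3.2}
U\ge1-\eps\ \text{ for }z\le-R,\qquad U\le\eps\ \text{ for }z\ge R.
\end{equation}
\end{lemma}

\begin{proof}
Multiples of $e^{(\mu(1)+K)t-\Psi}\phi_1$ are supersolutions of \eqref{1.1}. So \eqref{1.2} gives $c\le c_*/\sigma\le\mu(1)+K\le C_1$.

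By It\^o's formula, for any $t>0$,
\begin{equation}\label{3.3}
\begin{gathered}
U(z,y)=\bbE_yU(z+Z_t+ct,X_t)+J(z,y),\\
J(z,y)\equiv\bbE_y\int_0^tg\big(U(z+Z_s+cs,X_s)\big)\,ds\ge0.
\end{gathered}
\end{equation}
Integrate this over $[-N,N]\times\bbT^d$ and let $N\to\infty$. Invariance of Lebesgue measure and $\int_\bbR[U(z,y)-U(z+a,y)]\,dz=a$ give $\int_\Omega J=\bbE(Z_t+ct)$. That is,
\begin{equation}\label{3.4}
\int_\Omega J\,dzdy=ct\qquad\text{and}\qquad\int_\Omega g(U)\,dzdy=c.
\end{equation}

We next claim that for each $\eps\in(0,1)$ there is $R'$ such that for all $z$,
\begin{equation}\label{3.5}
\max_yU(z+R',y)\le\min_yU(z,y)+\eps.
\end{equation}
Choose $t\ge1$ with $|p_t-1|\le\eps$, and then $N$ with $\bbP_y(|Z_t+ct|>N)\le\eps$ for all $y$. With $\bar U(z)\equiv\int U(z,y)\,dy$, monotonicity in $z$ gives
\[
\bar U(z+N)-2\eps\le\bbE_yU(z+Z_t+ct,X_t)\le\bar U(z-N)+2\eps.
\]
The times $s\le\eps$ contribute at most $K\eps$ to $J$. By \eqref{2.1} and \eqref{3.4}, for each $y$ the rest of $J(\cdot,y)$ has integral over $\bbR$ at most $tC_1\sup_{s\ge\eps}\|p_s\|_\infty\le\eps N'$, with $N'$ a constant. So given $z$ and $y$, there is $z'\in[z+2N,z+2N+N']$ with $J(z',y)\le(K+1)\eps$. Then for all $y'$,
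\[
U(z+2N+N',y)\le U(z',y)\le\bar U(z+N)+(K+3)\eps\le U(z,y')+(K+5)\eps.
\]
This proves \eqref{3.5}.

Now let $\eps$ be small and $\tht\le\eps/4$. Define $z_0<z_1$ by
\[
\min_yU(z_0,y)=1-\eps,\qquad\max_yU(z_1,y)=\tht_0+\eps.
\]
Let $R'$ be as in \eqref{3.5} with $\eps/2$. On $[z_0+R',z_1-R']\times\bbT^d$ we have $\tht_0+\frac\eps2\le U\le1-\frac\eps2$, so $g(U)=f(U)$ is bounded below there. By \eqref{3.4},
\begin{equation}\label{3.6}
z_1-z_0\le C_\eps.
\end{equation}
This gives \eqref{3.2} when $\tht_0=0$.

For the lower bound on $c$, monotonicity in the reaction lets us replace $f$ by one fixed cutoff. So we can assume that $\tht_0>0$ and $g=f$. Let $\kappa$ be from Lemma \ref{L.2.1}(ii), let $\eps=\kappa(1-\tht_0)/4$, and take $t\in\bbN$ with $\kappa\sqrt t\ge C_\eps+1$. For $z\in[z_0-1,z_0]$, \eqref{3.3} and \eqref{3.6} give
\[
\int_{\bbT^d}J(z,y)\,dy\ge(1-\eps)-\big[1-\kappa(1-\tht_0-\eps)\big]\ge2\eps.
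\]
Hence $c\ge2\eps/t\equiv c_1$ by \eqref{3.4}.

It remains to prove \eqref{3.2} when $\tht_0>0$. Choose $\lambda>0$ with $\mu(\lambda')\le c_1\lambda'/2$ for $\lambda'\in[0,2\lambda]$. Let $\eps$ be so small that $f(s)\le c_1\lambda s/4$ on $[0,\tht_0+\eps]$. For large $z$ we have $\calN_cU=0<\calN_c\Phi_{2\lambda}$, so the maximum principle bounds $U$ there by a multiple of $\Phi_{2\lambda}$. Thus $U/\Phi_\lambda$ attains its maximum $\Lambda$ over $\{z\ge z_1\}$. At a maximum point with $z>z_1$ we would have
\[
0\ge\calN_c(\Lambda\Phi_\lambda-U)=(c\lambda-\mu(\lambda))U-f(U)>0.
\]
So the maximum is attained at $z=z_1$, and $U\le Ce^{-\lambda(z-z_1)}$ for $z\ge z_1$. With \eqref{3.6}, this proves \eqref{3.2}.
\end{proof}

Lemma \ref{L.3.2} gives no pointwise lower bound on $|U_z|$. We obtain one by smoothing, at a small cost in speed. For $\delta\in(0,1)$, let
\[
h\equiv\delta/K,\qquad\rho(z)\equiv\frac1{2h}e^{-|z|/h},\qquad W\equiv\rho*U\quad\text{(convolution in $z$)}.
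\]

\begin{lemma}\label{L.3.3}
The function $W$ satisfies \eqref{3.2} with a larger $R$. There is $R_0$ such that for all small $\tht$,
\begin{gather}
\calN_{c+3\delta}W\ge g(W)+\delta|W_z|,\qquad\calN_{c-3\delta}W\le g(W)-\delta|W_z|,\label{3.7}\\
\frac1{4h}e^{-(|z|+R_0)/h}\le-W_z\le\frac Wh.\label{3.8}
\end{gather}
\end{lemma}

\begin{proof}
The first claim is clear. We have $\calN_cW=\rho*g(U)$. Since $U$ is monotone and $\int_{|a|}^\infty\rho=h\rho(a)$,
\begin{align*}
|\rho*g(U)-g(W)|&\le|\rho*g(U)-g(U)|+|g(U)-g(W)|\\
&\le2K\int_\bbR\rho(a)|U(z-a,y)-U(z,y)|\,da=2Kh\,\rho*|U_z|=2\delta|W_z|.
\end{align*}
This gives \eqref{3.7}. The upper bound in \eqref{3.8} follows from $|\rho'|\le\rho/h$. The lower bound follows from $\int_{-R_0}^{R_0}|U_z|\,dz\ge\frac12$, where $R_0$ is from \eqref{3.2} with $\eps=\frac14$.
\end{proof}

Let $r\equiv f'(0)\ge0$. The next lemma shows that for small $\tht$, the speed $c$ is almost as large as the speed of the linearization of \eqref{1.1} at $0$.

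\begin{lemma}\label{L.3.4}
There is $C_2\ge3$ such that for each small $\delta$ there is $\eps_0>0$ with the following property. For all small enough $\tht$ (depending on $\delta$), each member of $\calF$ has exponents $\lambda_1,\lambda_2\in[\eps_0,\eps_0^{-1}]$ with $\lambda_2-\lambda_1\ge\eps_0$ and
\begin{equation}\label{3.9}
\mu(\lambda_j)+r+\eps_0\le(c+C_2\delta)\lambda_j\qquad(j=1,2).
\end{equation}
\end{lemma}

\begin{proof}
If $r=0$, this follows from $c\ge c_1$ and $\mu(\lambda)\le C\lambda^2$, with $\lambda_2=2\lambda_1$ a small constant.

Let $r>0$, $\delta\le r/4$, and $c'\equiv c+3\delta$. Choose $s_1>0$ with $f(s)\ge(r-\delta)s$ on $[0,s_1]$, and $R$ with $W\le s_1$ for $z\ge R$. Let $N$ be large, to be fixed below. By \eqref{3.8}, $\ln W$ is $h^{-1}$-Lipschitz in $z$, so
\[
\ln W(z,y)+N^{-2}(z-R-N)^2
\]
attains its minimum over $\Omega$ at some $(z_*,y_*)$. Then
\[
\lambda\equiv2N^{-2}(z_*-R-N)=-\partial_z\ln W(z_*,y_*)\in[0,h^{-1}],
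\]
and minimality gives
\begin{equation}\label{3.10}
W(z_*+a,y)\ge e^{-\lambda a-1}W(z_*,y_*)\qquad\text{for }|a|\le N\text{ and all }y.
\end{equation}
The strip $|z-z_*|\le N$ lies within $R\le z\le R+2N+N^2/h$. By \eqref{3.8}, if $\tht$ is small depending on $N$ and $\delta$, then $2\tht\le W\le s_1$ in this strip. So $\calN_{c'}W\ge(r-\delta)W$ there.

It follows that $e^{(r-\delta)s}W(z_*+Z_s+c's,X_s)$ is a supermartingale up to the first time $\tau$ at which $|Z_\tau+c'\tau|=N$. With \eqref{3.10} we get
\[
\exp\big((r-\delta-\lambda c')t-1\big)\,\bbE_{y_*}\big[e^{-\lambda Z_t};\,\tau>t\big]\le1.
\]
Let $C$ be from Lemma \ref{L.2.1}(i) with $\Lambda=h^{-1}$, and fix $t$ with $\delta t\ge1+\ln2C$. By tameness and the Schwarz inequality, we can now fix $N$ so that $\bbE_{y_*}[e^{-\lambda Z_t};\tau\le t]\le1/2C$. Then the expectation in the last display is at least $e^{\mu(\lambda)t}/2C$, and therefore
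\[
\mu(\lambda)+r\le\lambda c'+2\delta.
\]
In particular, $\lambda\ge r/(2C_1+6)$, a bound independent of $\delta$. Take $\lambda_2=\lambda$ and $\lambda_1=(1-\delta)\lambda$. Convexity gives $\mu(\lambda_1)\le(1-\delta)\mu(\lambda)$, so $\mu(\lambda_j)+r+\delta\le\lambda_jc'+(r+3)\delta$ for $j=1,2$. The claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T.3.1}]
The bounds on $c_*/\sigma$ are in Lemma \ref{L.3.2}. Fix a small $\delta$, let $c''\equiv c+C_2\delta$, and take $\eps_0,\lambda_1,\lambda_2$ from Lemma \ref{L.3.4}. We first build a supersolution with speed $c''$ from
\[
W_1\equiv W+\eps\Phi_{\lambda_1}\qquad\text{and}\qquad W_2\equiv\Lambda\Phi_{\lambda_2}.
\]
The constants are chosen in the following order. By Lemmas \ref{L.2.1} and \ref{L.3.3}, each choice is uniform over $\calF$ and over all small $\tht$.
\begin{itemize}
\item Choose $s_0>0$ so that $f'\le r+\eps_0$ on $[0,2s_0]$ and $f$ is non-increasing on $[1-s_0,\infty)$.
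\item Choose $R$ so that $W\ge1-s_0$ for $z\le-R$ and $W\le s_0$ for $z\ge R$.
\item Choose $\Lambda$ so that $W_2>1$ for $z\le R$.
\item Choose $\eps>0$ so that $\eps\Phi_{\lambda_1}\le s_0$ for $z\ge-R$ and $K\eps\Phi_{\lambda_1}\le\frac\delta2|W_z|$ for $|z|\le R$.
\item Choose $R'>R$ so that $W_2\le\eps\Phi_{\lambda_1}$ for $z\ge R'$.
\end{itemize}
Finally, fix $\tht$ so small that all of the above applies, $2\tht\le1-s_0$, and $2K\tht\le\frac\delta2|W_z|$ for $|z|\le R'$.

By \eqref{3.1}, \eqref{3.7} and \eqref{3.9},
\[
\calN_{c''}W_1\ge g(W)+\delta|W_z|+(r+\eps_0)\eps\Phi_{\lambda_1},\qquad\calN_{c''}W_2\ge(r+\eps_0)W_2.
\]
On the other hand,
\[
f(W_1)\le\begin{cases}g(W)&z\le-R,\\ g(W)+2K\tht+K\eps\Phi_{\lambda_1}&|z|\le R,\\ g(W)+2K\tht+(r+\eps_0)\eps\Phi_{\lambda_1}&z\ge R.\end{cases}
\]
Hence $\calN_{c''}W_1\ge f(W_1)$ for $z\le R'$, and this region contains all points where $W_1<W_2$. At points where $W_2\le\min\{W_1,1\}$ we have $z>R$, so $W_2\le2s_0$ and $\calN_{c''}W_2\ge f(W_2)$. Thus $\overline W\equiv\min\{W_1,W_2,1\}$ is a viscosity supersolution. It equals $1$ for $z\le-C$ and is at most $\Lambda e^{-\eps_0z}$ for $z\ge0$. Since $|\Psi-x\cdot e/\sigma|\le C$, comparison gives
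\begin{equation}\label{3.11}
T(t,x)\le\overline W\big(\Psi(x)-a/\sigma-c''t-C,\,x\big).
\end{equation}
In view of \eqref{1.2}, this also shows that
\begin{equation}\label{3.12}
c\le c_*/\sigma\le c+C_2\delta.
\end{equation}

We now build a subsolution, keeping $\tht$ fixed. Lemma \ref{L.3.2} applied to the ignition reaction $g$ in place of $f$ shows that $W$ satisfies \eqref{3.2} for every $\eps>0$, with $R$ uniform over $\calF$. Choose a new $s_0\in(0,\tht]$ such that $g$ is non-increasing on $[1-2s_0,1]$, and $R$ such that \eqref{3.2} holds for $W$ and $s_0$. Then take $\eps\in(0,\min\{s_0,\delta/2\}]$ with $K\eps\le\delta|W_z|$ for $|z|\le R$. We have $g(W)\le g(W-\eps)$ for $|z|\ge R$, and $g(W)\le g(W-\eps)+\delta|W_z|$ for $|z|\le R$. So \eqref{3.7} gives
\[
\calN_{c-3\delta}(W-\eps)\le g(W-\eps)\le f(W-\eps).
\]
Since $W-\eps\le0$ for $z\ge C$, comparison gives
\begin{equation}\label{3.13}
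T(t,x)\ge W\big(\Psi(x)-a/\sigma-(c-3\delta)t+C,\,x\big)-\eps.
\end{equation}
Estimates \eqref{3.11}--\eqref{3.13} prove the theorem with $(C_2+3)\delta$ in place of $\delta$.
\end{proof}

\section{Proof of Theorems \ref{T.1.1} and \ref{T.1.2}: Part II}\label{S4}

We now fix $u$ and let $A_n\to\infty$ in one of two settings. A subscript $n$ marks objects associated with $(A_n,u,e_n)$.
\begin{itemize}
\item[(a)] The dimension is arbitrary, $e_n=e$, and \eqref{1.5} holds. We put $\ell_n\equiv A_n$ and $\Xi_n(x)\equiv x\cdot e/A_n$.
\item[(b)] We have $d=2$, $b_n\to b$ weakly in $L^2(\bbT^2)$, and $|b_n|^2dy\to m$ weakly as measures on $\bbT^2$. We put $\ell_n\equiv\sigma_n$ and $\Xi_n\equiv\Psi_n$.
\end{itemize}
In both settings the family is tame, $\sigma_n/\ell_n$ is bounded above and below, and $\Xi_n-x\cdot e_n/\ell_n$ is uniformly bounded. When $d=2$, every sequence $(A_n,e_n)$ with $A_n\to\infty$ has a subsequence as in (b). Then $m$ is a probability measure and $m\ge|b|^2dy$.

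For $k\in\bbR$, define an operator on $L^2(\bbT^d)$ by $L_{n,k}w\equiv-e^{-ik\Xi_n}\calL_n(e^{ik\Xi_n}w)$. Explicitly,
\[
L_{n,k}w=\begin{cases}-(\nabla+ike/A_n)^2w+A_nu\cdot\nabla w+ik(u\cdot e)w&\text{in (a)},\\ -\Delta w+A_nu\cdot\nabla w-2ik\,b_n\cdot\nabla w+k^2|b_n|^2w&\text{in (b)},\end{cases}
\]
and in both cases
\begin{equation}\label{4.1}
\Rea\int_{\bbT^d}\bar w\,L_{n,k}w\,dy=\|\nabla w+ikw\nabla\Xi_n\|_2^2.
\end{equation}
We allow complex functions in $\calI$ and let $\calH$ be the closure of $\calI$ in $L^2(\bbT^d)$. The limit operators will be given by the forms
\begin{equation}\label{4.2}
a_k(w,\eta)\equiv\begin{cases}\int\nabla w\cdot\nabla\bar\eta+ik(u\cdot e)w\bar\eta\,dy&\text{in (a)},\\ \int\nabla w\cdot\nabla\bar\eta-2ik(b\cdot\nabla w)\bar\eta\,dy+k^2\int w\bar\eta\,dm&\text{in (b)},\end{cases}
\end{equation}
where in (b) we first take $w,\eta\in\calI$ continuous. The extraction of first integrals as weak limits in the next proof follows \cite{BHN2,Z2}.

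\begin{lemma}\label{L.4.1}
In {\rm(b)}, continuous functions are dense in $\calI$. In both settings, $a_k$ is a closed sectorial form with domain $\calI$ and defines an $m$-accretive operator $L_k$ in $\calH$. Moreover,
\begin{equation}\label{4.3}
e^{-tL_{n,k}}w\to e^{-tL_k}w\quad\text{in }L^2(\bbT^d)\qquad\text{for all }w\in\calH,\ t\ge0,\ k\in\bbR.
\end{equation}
\end{lemma}

\begin{proof}
Let $\varphi$ be smooth and $w_n\equiv(1+L_{n,k})^{-1}\varphi$. Then $v_n\equiv e^{ik\Xi_n}w_n$ is the bounded solution of $v_n-\calL_nv_n=e^{ik\Xi_n}\varphi$, so $|w_n|\le\|\varphi\|_\infty$. With \eqref{4.1}, this shows that $w_n$ is bounded in $H^1$. Let $w$ be a weak limit point, and pass to the corresponding subsequence. Dividing the equation by $A_n$ gives $w\in\calI$. We will show that
\begin{equation}\label{4.4}
\int_{\bbT^d}w\bar\eta\,dy+a_k(w,\eta)=\int_{\bbT^d}\varphi\bar\eta\,dy\qquad\text{for all }\eta\in\calI.
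\end{equation}
The term $A_nu\cdot\nabla w_n$ disappears when we test the equation for $w_n$ with $\eta\in\calI$. So \eqref{4.4} is immediate in (a), where the claims about $a_k$ are also clear. It is likewise immediate in (b) when $k=0$.

Consider (b). By Lemma \ref{L.2.3}(i), both $\Psi_n$ and $v_n$ are equicontinuous. Hence $w_n\to w$ uniformly and $w$ is continuous. If $\eta\in\calI$ is $H^1$-orthogonal to all continuous first integrals, then \eqref{4.4} with $k=0$ gives $\int\varphi\bar\eta=0$ for all smooth $\varphi$. This proves the density claim.

Next let $\eta\in\calI$ be real and continuous, and test the equation for $G$ in Lemma \ref{L.2.3}(ii) with $\eta^2/G$. The advection term vanishes, and $\nabla G\cdot\nabla(\eta^2/G)\le|\nabla\eta|^2$. So $\int|b_n|^2\eta^2/G\le\|\nabla\eta\|_2^2+\alpha\|\eta\|_2^2$, and in the limit
\begin{equation}\label{4.5}
\int_{\bbT^2}|b|^2\eta^2\,dy\le\int_{\bbT^2}\eta^2\,dm\le\frac C{\ln\alpha}\big(\|\nabla\eta\|_2^2+\alpha\|\eta\|_2^2\big)\qquad(\alpha\ge256).
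\end{equation}
Thus $a_k$ extends to $\calI$, and $a_k-a_0$ has relative form bound zero with respect to $a_0$. So $a_k$ is closed and sectorial, even for complex $k$. For real $k$ we have $\Rea a_k(\eta,\eta)\ge\|\nabla\eta+ikb\eta\|_2^2\ge0$.

To pass to the limit in the term $b_n\cdot\nabla w_n$, write the equation as $-\Delta w_n+A_nu\cdot\nabla w_n=F_n$, with $F_n$ bounded in $L^1$. Test it with $w_n-w$ and take real parts. The advection term vanishes because $w\in\calI$, so
\[
\Rea\int_{\bbT^2}\nabla w_n\cdot\nabla\overline{(w_n-w)}\,dy\le\|F_n\|_1\|w_n-w\|_\infty\to0.
\]
Hence $w_n\to w$ strongly in $H^1$. Now \eqref{4.4} follows for continuous $\eta$, and by density for all $\eta\in\calI$.

In both settings \eqref{4.4} determines $w$, so the whole sequence $w_n$ converges in $L^2$. The resolvents are contractions, so $(1+L_{n,k})^{-1}\varphi\to(1+L_k)^{-1}\varphi$ for all $\varphi\in\calH$. The Trotter--Kato theorem \cite[Theorem 1.6.1]{EK} gives \eqref{4.3}.
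\end{proof}

We can now define the solutions of the limit problems. Let $P_t$ be the contraction semigroup on $L^2(\bbR;\calH)$ that acts as $e^{-tL_k}$ after the Fourier transform in $z$. Composition with $f$ preserves real functions in $\calI$, and hence in $\calH$. So
\begin{equation}\label{4.6}
V^N(t)=P_t\one_{\{-N\le z<0\}}+\int_0^tP_{t-s}f(V^N(s))\,ds
\end{equation}
has a unique solution in $C([0,\infty);L^2(\bbR;\calH))$. We will see that $V^N$ increases with $N$, and we let $V\equiv\lim_{N\to\infty}V^N$. This function depends only on $f$ and the forms $a_k$. It is what we mean by the solution of \eqref{1.4} in setting (a), and of \eqref{1.7} when
\begin{equation}\label{4.7}
a_k(w,\eta)=\int_{\bbT^2}\nabla w\cdot\nabla\bar\eta\,dy+k^2w^\sharp\overline{\eta^\sharp}.
\end{equation}

\begin{lemma}\label{L.4.2}
In both settings, $V$ spreads with a speed $\gamma\in(0,\infty)$, and $c_*(A_n,e_n)/\ell_n\to\gamma$.
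\end{lemma}

\begin{proof}
Let $V_n(t,z,y)$ be the value at $(t,y)$ of the solution of \eqref{1.1} with $A=A_n$ and initial datum $x\mapsto\one_{(-\infty,0)}(z+\Xi_n(x)-\Xi_n(y))$. Define $V_n^N$ in the same way with $\one_{[-N,0)}$. These functions are periodic in $y$, and $V_n^N$ satisfies \eqref{4.6} with $P_t$ replaced by
\[
P^n_tF(z,y)\equiv\bbE_yF\big(z+\Xi_n(X_t)-\Xi_n(y),X_t\big).
\]
This contraction on $L^2(\Omega)$ acts as $e^{-tL_{n,k}}$ after the Fourier transform in $z$. By \eqref{4.3} and dominated convergence, $P_t^nF\to P_tF$ for $F\in L^2(\bbR;\calH)$. Therefore
\[
\|V_n^N(t)-V^N(t)\|_2\le o(1)+K\int_0^t\|V_n^N(s)-V^N(s)\|_2\,ds,
\]
where $o(1)$ tends to $0$ for each $t$ and is bounded on bounded time intervals. Gronwall's inequality gives $V_n^N(t)\to V^N(t)$ in $L^2(\Omega)$. In particular, $V^N\in[0,1]$ increases with $N$. By comparison and tameness,
\[
0\le V_n-V_n^N\le e^{Kt}\,\bbP_y\big(z+\Xi_n(X_t)-\Xi_n(y)<-N\big)\le C_te^{-z-N}.
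\]
Hence $V_n(t)\to V(t)$ in $L^2_{\rm loc}(\Omega)$ for each $t$.

Let $\gamma_n\equiv c_*(A_n,e_n)/\ell_n$. The initial datum defining $V_n(t,z,y)$ lies between the two step functions $\one_{\{x\cdot e_n<y\cdot e_n-\ell_n(z\pm C)\}}$. So Theorem \ref{T.3.1} gives, for each $\delta>0$, a constant $C_\delta$ independent of $n$ and $t$ such that
\[
V_n\ge1-\delta\ \text{ for }z\le(\gamma_n-\delta)t-C_\delta,\qquad V_n\le\delta\ \text{ for }z\ge(\gamma_n+\delta)t+C_\delta.
\]
It also shows that $\gamma_n$ stays in a compact subset of $(0,\infty)$. If $\gamma$ is a limit point of $\gamma_n$, then $V$ satisfies the same inequalities almost everywhere with $\gamma$ in place of $\gamma_n$. So $V$ spreads with speed $\gamma$. Since $V$ has at most one spreading speed, $\gamma_n\to\gamma$.
\end{proof}

It remains to identify $b$ and $m$ in case (iii) of Theorem \ref{T.1.2}.

\begin{lemma}\label{L.4.3}
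Assume setting {\rm(b)} and that \eqref{1.6} has no solution for any direction. Then $b=0$, and every continuous real $w\in\calI$ equals $w^\sharp$ on the support of $m$. Hence $w^\sharp=\int w\,dm$ extends to a bounded linear functional on $\calI$, and \eqref{4.7} holds.
\end{lemma}

\begin{proof}
Let $w\in\calI$ be real and continuous. We first show that $\{w<s\}$ has only bounded components when $s<w^\sharp$. Otherwise there are $s<s_1<s_2<s'$ such that both $\{w<s\}$ and $\{w>s'\}$ have unbounded components. An unbounded component contains pairs of points whose difference is arbitrarily close to $\bbZ^2\setminus\{0\}$. By uniform continuity, the open subsets $\{w<s_1\}$ and $\{w>s_2\}$ of $\bbT^2$ then contain non-contractible loops, which we can take to be smooth and simple. These two loops are disjoint, so they split $\bbT^2$ into two annuli.

Let $\omega\equiv\min\{1,(w-s_1)_+/(s_2-s_1)\}\in\calI$. It equals $0$ near one loop and $1$ near the other. Put $\Theta\equiv\omega/2$ on one annulus and $\Theta\equiv-\omega/2$ on the other. Then $\Theta$ is a continuous $H^1$ map from $\bbT^2$ to $\bbR/\bbZ$ with $u\cdot\nabla\Theta=0$. It has degree $\pm1$ along a loop that crosses each annulus once. So it lifts to $q\cdot x-\psi(x)$ with $q\in\bbZ^2\setminus\{0\}$ and $\psi\in H^1(\bbT^2)$. This solves \eqref{1.6} in the direction of $q$, a contradiction.

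Now let $O\subseteq\bbR^2$ be a component of $\{w>s\}$ with $s>w^\sharp$, or of $\{w<s\}$ with $s<w^\sharp$. It is bounded, and hence disjoint from its integer translates. The function $\eta\equiv|w-s|\one_O\in H^1(\bbR^2)$ is continuous and compactly supported, and $u\cdot\nabla\eta=0$. Therefore $\int\eta u_j=\int\eta\,u\cdot\nabla x_j=0$ for $j=1,2$. Summing over the components in $\bbT^2$ and letting $s\to w^\sharp$ gives $\int_{\bbT^2}wu=0$. By density, this holds for all $w\in\calI$.

We have $\sigma_n\to\infty$. Otherwise \eqref{1.3} divided by $A_n$ would show that a weak limit point of $-\chi_n$ solves \eqref{1.6} for a limit point of $e_n$. So $b=\nabla\psi$, with $\psi$ the weak $H^1$-limit of $\chi_n/\sigma_n$. Dividing \eqref{1.3} by $A_n\sigma_n$ gives $\psi\in\calI$, and then \eqref{2.4} gives $\int\nabla\chi_n\cdot\nabla\psi=0$. Thus $\psi=0$ and $b=0$. By Lemma \ref{L.2.3}(i), $\Psi_n\to0$ locally uniformly.

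Finally, test $\calL_n\Psi_n=0$ with $\eta^2\Psi_n$, for $\eta$ as above. The advection term vanishes, and we obtain
\[
\int_{\bbR^2}\eta^2|b_n|^2\,dx\le4\int_{\bbR^2}\Psi_n^2|\nabla\eta|^2\,dx\to0.
\]
So $m(O)=0$ for each such $O$, which means that $w=w^\sharp$ on the support of $m$. The last claim follows from \eqref{4.5}.
\end{proof}

We now assemble these lemmas. We also use two results from \cite[Theorems 1.1 and 1.2]{Z2}: if \eqref{1.5} fails, then $c_*/A\to0$ for KPP reactions, and if it holds, then $D_e(A)/A^2$ has a positive finite limit.

\begin{proof}[Proof of Theorem \ref{T.1.1}]
If \eqref{1.5} holds, apply Lemma \ref{L.4.2} in setting (a), where $V$ does not depend on the sequence $A_n$. If it fails, then $c_*/A\to0$, because $f$ lies below the KPP reaction $2Ks(1-s)$. In this case $\int(u\cdot e)w\bar\eta=0$ for bounded $w,\eta\in\calI$, and by truncation for all $w,\eta\in\calI$. So the form in the first line of \eqref{4.2} does not depend on $k$. Thus $V(t)=\one_{\{z<0\}}$ for all $t$, and $V$ spreads with speed $0$.
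\end{proof}

\begin{proof}[Proof of Theorem \ref{T.1.2} and Corollary \ref{C.1.3}]
Case (i) follows from Theorem \ref{T.1.1} and the convergence of $D_e(A)/A^2$. Case (iii) follows from Lemmas \ref{L.4.2} and \ref{L.4.3}, since every sequence $(A_n,e_n)$ with $A_n\to\infty$ has a subsequence as in (b), and all of these lead to the same forms \eqref{4.7}.

In case (ii), let $\psi$ minimize $\|e-\nabla\psi\|_2$ among the solutions of \eqref{1.6}, and put $E\equiv e-\nabla\psi$. Testing \eqref{1.3} with $\chi+\psi$ gives $\|e+\nabla\chi\|_2^2=\int(e+\nabla\chi)\cdot E$. Hence $\sigma\le\|E\|_2$. As $A\to\infty$, each weak limit point of $-\chi$ solves \eqref{1.6}. The minimizing gradient is unique, so $e+\nabla\chi\to E$ strongly in $L^2$. Thus $\sigma\to\|E\|_2$, and (b) holds along every sequence with $b=E/\|E\|_2$ and $m=|b|^2dy$. Lemma \ref{L.4.2} gives the claim.

Now let $\{u=0\}$ have measure zero, and suppose that (i)--(iii) all fail for $e$. Then \eqref{1.6} has a solution $\psi$ for some direction $e'\ne\pm e$. For $\eta\in\calI$ we have $\int(u\cdot e')\eta=\int\eta\,u\cdot\nabla\psi=0$. Since \eqref{1.5} fails for $e$, it follows that $\int\eta u=0$ for all $\eta\in\calI$.

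Write $u=\nabla^\perp H$ with $H\in C^2(\bbT^2)$. By Sard's theorem, the open set where $H$ takes regular values has full measure in $\{u\neq0\}$, and hence in $\bbT^2$. Each component $O$ of this set is an annulus foliated by closed streamlines, and $q\equiv\oint u/|u|\,ds\in\bbZ^2$ is the same for all of them. For $\varphi\in C_c^\infty(H(O))$ we have $\varphi(H)\one_O\in\calI$, and the coarea formula gives $0=\int_O\varphi(H)u=q\int\varphi$. So $q=0$. On $O$, the field $e'-\nabla\psi$ is curl-free and orthogonal to $u$, so it equals $\nabla H$ times a function of $H$. The coarea formula and $q=0$ give $\int_O(e'-\nabla\psi)=0$. Summing over $O$, we obtain $e'=0$, a contradiction.

Finally, a non-degenerate cellular flow has $D_e(A)\to\infty$ for every $e$ by \cite{Kor}. We saw above that $\sigma$ is bounded when \eqref{1.6} has a solution. So case (iii) applies, and Corollary \ref{C.1.3} follows.
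\end{proof}

We end by computing $\Gamma$ for KPP reactions. For the standard cellular flow, a formula of this type was derived by formal asymptotics in \cite{TV}.

\begin{corollary}\label{C.4.4}
In case {\rm(iii)} of Theorem \ref{T.1.2}, let $f$ be a KPP reaction and
\[
\calE(s)\equiv\min\big\{\|\nabla w\|_2^2+s\|w\|_2^2\,\big|\,w\in\calI,\ w^\sharp=1\big\}.
\]
Then
\[
\Gamma=\min_{s>0}\frac{f'(0)+s}{\sqrt{\calE(s)}}>2\sqrt{f'(0)}.
\]
\end{corollary}

\begin{proof}
We work in setting (b). By \cite{BHN1}, $c_*/\sigma_n=\inf_{\lambda>0}(r+\mu_n(\lambda))/\lambda$, with $r=f'(0)$. For real $k$, \eqref{4.3} gives $\bbE e^{ikZ_t}\to\int e^{-tL_k}1\,dy$. The left side is entire in $k$ and locally bounded uniformly in $n$, by tameness. The right side is entire because the forms \eqref{4.7} are a holomorphic family \cite[Sections VII.4 and IX.2]{Kato}. By Vitali's theorem, the convergence extends to $k=i\lambda$.

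The operator $L_{i\lambda}$ is self-adjoint with compact resolvent. Its lowest eigenvalue is $-\mu_\infty(\lambda)$, where
\[
\mu_\infty(\lambda)\equiv\max_{w\in\calI,\ \|w\|_2=1}\big(\lambda^2|w^\sharp|^2-\|\nabla w\|_2^2\big).
\]
If $w$ is a maximizer, then so is $|w|$, which is not orthogonal to $1$. Hence $t^{-1}\ln\int e^{-tL_{i\lambda}}1\,dy\to\mu_\infty(\lambda)$ as $t\to\infty$. Lemma \ref{L.2.1}(i) gives $|\mu_n(\lambda)-t^{-1}\ln\bbE e^{-\lambda Z_t}|\le C/t$. So $\mu_n\to\mu_\infty$, and by convexity the convergence is locally uniform. Since $\mu_n(\lambda)/\lambda$ is non-negative and non-decreasing, it follows that $\Gamma=\inf_{\lambda>0}(r+\mu_\infty(\lambda))/\lambda$.

The function $\mu_\infty$ is continuous, with $\mu_\infty(0)=0$ and $\mu_\infty(\lambda)\ge\lambda^2$. Also, $\mu_\infty(\lambda)=s>0$ implies $\lambda^2=\calE(s)$. This gives the formula, with an infimum. Taking $w=1$ shows that $\calE(s)\le s$, so the infimum is attained. In fact $\calE(s)<s$: if $H$ is the stream function, then $\eta\equiv(H-H^\sharp)^2$ has $\eta^\sharp=0$ and $\int\eta>0$, so $1-\eps\eta$ does better than $1$ for small $\eps>0$. Since $r+s\ge2\sqrt{rs}$, the strict inequality follows.
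\end{proof}

\end{document}
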